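\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\OEI}{\mathsf{OEI}}
\newcommand{\SOEI}{\mathsf{SOEI}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\w}{\mathsf{w}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Order of the Fourier Coefficients of\\ High-Dimensional Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

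\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a spherical or Gaussian random geometric graph of dimension $d$ and density $p\le 1/2$. For every graph $H$ with $m$ edges and maximum degree $\Delta$, we prove that
\[
\Big|\E\prod_{e\in E(H)}(G_e-p)\Big|\le p^m\Big(\frac{C\min(\Delta,\sqrt m)\log^{3/2}(e/p)}{\sqrt d}\Big)^{\gamma(H)}
\]
whenever the base is at most $1$. Here $\gamma(H)\ge m/3$ is the least cost of covering $H$ by cycles and short paths. The exponent is optimal for every $H$ without an isolated edge, and the base is optimal up to $C$. The bound of Bangachev and Bresler has exponent at most $|V(H)|$, and our result answers their two questions about improving it.

The Gaussian model attains the exponent $\gamma(H)$. For the spherical model we prove a refined exponent. It is exact for all bridgeless graphs without a Petersen minor, and we show that this hypothesis cannot simply be dropped. As an application, known low-degree lower bounds for detecting geometry extend to polynomial degree.
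\end{abstract}

\section{Introduction}

In a random geometric graph, edges record which pairs of hidden vectors are close. The edges are dependent, and the dependence fades as the dimension grows. Since \cite{DGLU,BDER}, much work has asked how quickly it fades, most often by testing against an Erd\H{o}s--R\'enyi graph \cite{LMSY,HMS,DMSWXa,DMSWXb}. We ask the question for one subgraph at a time.

\begin{definition}[Spherical and Gaussian Models]
Let $x_1,\dots,x_n$ be independent and either uniform on $\mathbb S^{d-1}$ or distributed as $\mathcal N(0,I_d/d)$. Put $X_{uv}=\sqrt d\,\langle x_u,x_v\rangle$ and $G_{uv}=\mathbf 1[X_{uv}\ge\tau]$, where $\tau\ge0$ satisfies $\PP[X_{uv}\ge \tau]=p\in(0,1/2]$.
\end{definition}

Unless stated otherwise, $H=(V,E)$ is a graph without isolated vertices, with $m\ge 1$ edges and maximum degree $\Delta$. Its expected signed weight and its Fourier coefficient are
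\[
\SW(H)=\E\prod_{e\in E}(G_e-p),\qquad \Phi(H)=(p(1-p))^{-m/2}\,\SW(H).
\]
For connected $H$, $p\ge n^{-1+\Omega(1)}$ and $d\ge n^{\Omega(1)}$, Bangachev and Bresler \cite{BB} proved in both models that
\begin{equation}\label{eq:BB}
|\SW(H)|\le (8p)^m\Big(\frac{C|V|\,m\,(\log d)^{3/2}}{\sqrt d}\Big)^{\OEI(H)}
\end{equation}
when the base is at most $1$. Here $\OEI(H)\le |V|$ is their ordered edge independence number. For $p=1/2$ they obtained an exponent $\SOEI(H)\ge\OEI(H)$. They asked whether this second exponent is valid at every density, and whether it is tight. They also observed that an exponent linear in $|V|$ confines their hardness results to polynomials of degree $o(\log^2n)$.

We determine the best exponent in \eqref{eq:BB} for every $H$. The answer to the first question is yes, the answer to the second is no, and the restriction on the degree can be lifted.

\subsection{Organization of Paper}
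Sections \ref{sec:challenges} and \ref{sec:ideas} discuss earlier methods and ours, and Section \ref{sec:results} states the results. The upper bounds are proved in Section \ref{sec:main}, using analytic facts collected in Section \ref{sec:prelim}. Section \ref{sec:optimal} proves optimality, and Section \ref{sec:testing} treats testing. Appendix \ref{app} contains two examples built from the Petersen graph.

\subsection{Challenges in Finding the Order of a Fourier Coefficient}\label{sec:challenges}

\paragraph{Approach 0: Spherical Harmonics.} For a cycle, the spherical coefficient is a power sum of eigenvalues, and tight estimates are known \cite{BLY}. For other graphs one meets integrals of products of harmonics, which can be negative \cite{JP}. Even a plain product of inner products gives a circuit partition polynomial \cite{MR}.

\paragraph{Approach 1: Fragile Edges.} The proof of \eqref{eq:BB} gains a factor of about $d^{-1/2}$ from each edge whose Gram--Schmidt coordinate is very close to the threshold. About $|V|$ such edges can touch all the others, and after that no further cancellation is used.

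\paragraph{Approach 2: Characteristic Functions.} Baguley, G\"obel, Pappik and Schiller \cite{BGPS} bound signed weights on the torus by Edgeworth-type expansions. G\"obel, Pappik and Schiller \cite{GPS} use cancellations in power series of characteristic functions to improve \eqref{eq:BB} in the dense bipartite Gaussian case. They note that their technique extends to small subgraphs in sparser and non-bipartite settings. These works are the closest to ours, and we share their starting point. To reach all $H$ and $p$, we must control the remainder at an order that grows with $H$, relative to $p^m$, even when $H$ has many more than $d$ edges.

\subsection{Main Ideas}\label{sec:ideas}

\paragraph{1. Strategy: Covering by Closed Walks.} The logarithm of the Wishart Laplace transform is a sum over closed walks (compare \cite{CW}). A walk of length $r$ carries a factor $d^{-(r-2)/2}$. Centering the edges removes every family of walks that misses an edge of $H$. The exponent is therefore the value of a covering problem.

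\paragraph{2. Key Idea: The Schwarz Lemma Under the Integral.} We write $\SW(H)$ as a Laplace inversion integral. At each fixed frequency, we place the integrand in a bounded analytic family that vanishes to high order at the origin. Large frequencies need separate treatment, as in the small-field and large-field decompositions of constructive field theory \cite{Riv}. Using one complex variable for each dyadic scale avoids any loss of $\log d$.

\paragraph{3. Analysis: Robustness of the Covering Problem.} An edge or vertex with a large frequency lowers the order of vanishing by only a local amount. The decay of the integrand pays for this loss.

\subsection{Results}\label{sec:results}
Write $L=\log(e/p)$. The letters $C,c$ denote positive absolute constants that may change from line to line.

\subsubsection{Main Result: The Optimal Bound on Fourier Coefficients}

\begin{definition}[Covering Cost]
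A \emph{piece} of $H$ is a cycle, or a path with one or two edges. A cycle of length $r$ costs $r-2$, and a path costs $2$. Let $\gamma(H)$ be the least total cost of a family of pieces, possibly overlapping, whose union is $E$. Let $\nu(H)$ be the largest number of pieces in such a family of cost $\gamma(H)$.
\end{definition}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, in both models and for all $H$, $d$ and $p\le1/2$,
\[
\eta:=\frac{C\min(\Delta,\sqrt m)\,L^{3/2}}{\sqrt d}\le 1\qquad\Longrightarrow\qquad |\SW(H)|\le p^m\eta^{\gamma(H)}.
\]
\end{theorem}

For bounded $\Delta$, there is no restriction on the size of $H$.

\begin{proposition}\label{prop:compare}
We have $\gamma(H)\ge m/3$. If $H$ is connected, then $\gamma(H)\ge\SOEI(H)\ge\OEI(H)$. For $k\ge 3$, $\SOEI(K_k)\le k-2$, whereas $\gamma(K_k)\ge k(k-1)/6$.
\end{proposition}

Let $\phi$ be the standard normal density, and define $\xi$ by $\PP[\mathcal N(0,1)\ge\xi]=p$. An isolated edge makes $\SW(H)$ vanish. For every other graph, the exponent in Theorem \ref{thm:main} cannot be increased.

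\begin{theorem}[Optimality]\label{thm:sharp}
Fix $H$ without isolated edges and let $d\to\infty$.
\begin{enumerate}
\item There is a nonzero polynomial $\pi_H$ such that, in the Gaussian model with $p$ fixed,
\[d^{\gamma(H)/2}\,\SW(H)\to\phi(\xi)^m\pi_H(\xi).\]
The limit is nonzero for all but finitely many $p$.
\item In the Gaussian model with $p\to0$ and $L=d^{o(1)}$,
\[\SW(H)=\Theta_H\big(p^mL^{\nu(H)}(L/d)^{\gamma(H)/2}\big).\]
\item If $H=K_{k,k,k}$ and $p$ is fixed, then in both models $\SW(H)\ge p^m(c\Delta L^{3/2}/\sqrt d)^{\gamma(H)}$ for large $d$.
\end{enumerate}
\end{theorem}

\subsubsection{Refinements: The Spherical Model and Density One Half}
The sphere has additional cancellations. For instance, a bridge makes $\SW(H)$ vanish. These cancellations are governed by Seymour's conditions for a weight to be a sum of cycles \cite{Sey}.

\begin{definition}[Admissible Weights]
A weight $\ell\in\mathbb Z_{\ge0}^E$ is \emph{admissible} if every edge cut has even total weight and no edge has more than half the weight of a cut containing it. Put $|\ell|=\sum_e\ell_e$. For bridgeless $H$, let $\sigma(H)$ be the minimum of $\sum_i(|\ell^i|-2)$ over families of nonzero admissible weights $\ell^i$ whose supports cover $E$.
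\end{definition}

The constant weight $2$ shows that $\sigma(H)\le 2m$, and Lemma \ref{lem:walk} gives $\sigma(H)\ge\gamma(H)$.

\begin{theorem}\label{thm:sphere}
Consider the spherical model and a bridgeless graph $H$.
\begin{enumerate}
\item If $\eta':=C\sqrt{mL^3/d}\le1$, then $|\SW(H)|\le p^m(\eta')^{\sigma(H)}$.
\item Suppose that $H$ has no Petersen minor, or that every edge of $H$ lies on a cycle of length at most four. Then $\sigma(H)$ is the least cost of a cover by cycles. Parts 1 and 2 of Theorem \ref{thm:sharp} hold in the spherical model, with $\gamma$ and $\nu$ defined using cycles only.
\end{enumerate}
\end{theorem}

Both conclusions of part 2 can fail for other graphs.

\begin{proposition}\label{prop:petersen}
Consider the spherical model with $p<1/2$ fixed and $d\to\infty$.
\begin{enumerate}
\item Let $H$ be the Petersen graph with each edge replaced by a path of $k>40$ edges. Every cover of $H$ by cycles costs more than $20k-2$, but $\SW(H)\sim-48\,\phi(\xi)^{15k}\xi^{5k}d^{-(20k-2)/2}$.
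\item There is a bridgeless $H$ such that $\SW(H)=o(d^{-\sigma(H)/2})$ for every such $p$.
\end{enumerate}
\end{proposition}

At $p=1/2$ the two models agree, and the symmetry $x_v\mapsto-x_v$ gives $\SW(H)=0$ unless all degrees are even.

\begin{proposition}\label{prop:half}
Let $p=1/2$ and let all degrees of $H$ be even. Then the bound of Theorem \ref{thm:sphere}(1) holds with exponent $m-2\,\mathrm{cyc}(H)$, where $\mathrm{cyc}(H)$ is the largest number of edge-disjoint cycles in $H$.
\end{proposition}

\subsubsection{Application: Hardness of Testing at Polynomial Degree}
Suppose that only the pairs in a fixed graph $\mathcal M$, the mask, are observed. The sum below is the usual measure of the advantage of degree-$D$ tests against Erd\H{o}s--R\'enyi \cite{Hop}.

\begin{corollary}\label{cor:testing}
Let $\mathcal M$ have at most $n^2$ edges and any number of vertices. Put $d_*=1+(np)^3$ in the spherical model and $d_*=1+(np)^3+n^2p$ in the Gaussian model. If $\mathcal M=K_n$, replace $n^2p$ by $n^{3/2}p$. If $d/(D^7L^3d_*)\to\infty$, then
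\[\sum_{H\subseteq\mathcal M,\ 1\le|E(H)|\le D}\Phi(H)^2\to0.\]
\end{corollary}

Thus the lower bounds of \cite{BB} against Erd\H{o}s--R\'enyi hold at degree $n^{\Omega(1)}$ in place of $(\log n)^{1.1}$. For the unmasked spherical model, sharp information-theoretic results are now available \cite{HMS,DMSWXa,DMSWXb}.

\section{Proving the Upper Bounds}\label{sec:main}

\subsection{An Integral Formula}
We regard $\tau\ge 0$ as the free parameter and put
\[\eps=d^{-1/2},\qquad \theta=1+\tau,\qquad q=\PP[\mathcal N(0,1)\ge\tau].\]
The operator, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$. Let $g_v\sim\mathcal N(0,I_d)$ be independent. For a complex symmetric $V\times V$ matrix $Z$ with $\eps\|\re Z\|<1$, set
\[
M(Z)=\E\exp\Big(\frac\eps2\sum_{u,v}Z_{uv}\big(\langle g_u,g_v\rangle-d\,\mathbf 1_{u=v}\big)\Big)=\det(I-\eps Z)^{-d/2}e^{-\tr Z/(2\eps)}.
\]
If $\eps\|Z\|<1$, then
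\begin{equation}\label{eq:log}
\log M(Z)=\frac14\tr Z^2+\sum_{r\ge3}\frac{\eps^{r-2}}{2r}\tr Z^r.
\end{equation}

The spherical model is the Gaussian model conditioned on $\|g_v\|^2=d$ for all $v$. To impose this condition, we add a \emph{loop} at each vertex. Loops are never called edges. Let $\Omega=E$ in the Gaussian model, and let $\Omega$ consist of the edges and loops in the spherical model. Thus $|\Omega|\le3m$.

For $t\in\mathbb R^\Omega$, put $z_e=\theta+it_e$ on edges and $z_v=it_v$ on loops. Let $Z$ be the symmetric matrix with these entries and zeros elsewhere, and let $T=\im Z$. Define
\[
d\omega=\prod_{e\in E}\frac{e^{-\tau z_e}\,dt_e}{2\pi z_e}\prod_{\text{loops }v}\frac{dt_v}{2\sqrt\pi}.
\]
By Lemma \ref{lem:inversion}, whenever $M(Z)$ is integrable in $t$,
\begin{equation}\label{eq:inversion}
b^{|V|}\,\PP[H\subseteq G]=\int M(Z)\,d\omega,\qquad |d\omega|\le(Cq)^me^{-m\theta^2/2}\,dt.
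\end{equation}
Here $b=1+O(1/d)$ depends only on $d$ and the model, and isolated vertices are allowed. Integrability follows from Lemma \ref{lem:decay} and \eqref{eq:psi} in every case below. The same inversion for one standard normal variable, differentiated in $\tau$, gives
\begin{equation}\label{eq:hermite}
h_j:=\int z^je^{z^2/2}\,\frac{e^{-\tau z}\,dt}{2\pi z}=\begin{cases}q,&j=0,\\ \mathrm{He}_{j-1}(\tau)\phi(\tau),&j\ge1,\end{cases}
\end{equation}
where $z=\theta+it$ and $\mathrm{He}_j$ is the monic Hermite polynomial. We measure decay by
\[\psi_\alpha(x)=\alpha\log(1+x/\alpha),\qquad \cE(T)=d\log\det(I+\eps^2T^2).\]

\subsection{The Main Argument: A Bound in Terms of the Maximum Degree}

\begin{proposition}\label{prop:degree}
There is an absolute $c_0>0$ such that, if $R=2^J$ for an integer $J\ge0$ and $\eps\Delta\theta^3R\le c_0$, then in both models
\[\Big|\E\prod_{e\in E}(G_e-q)\Big|\le(Cq)^mR^{-\gamma(H)}.\]
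\end{proposition}

\paragraph{Step 1: Inclusion--Exclusion.} For $S\subseteq E$, obtain $Z^S$ from $Z$ by setting the entries on $E\setminus S$ to zero. Let $\Av$ denote the average over all sign changes of the loop variables $t_v$. These changes preserve $\omega$. By \eqref{eq:inversion} and \eqref{eq:hermite},
\begin{equation}\label{eq:IE}
b^{|V|}\,\E\prod_e(G_e-q)=\int\Av\sum_{S\subseteq E}(-1)^{m-|S|}M(Z^S)\exp\Big(\frac12\sum_{e\notin S}z_e^2\Big)\,d\omega.
\end{equation}

\paragraph{Step 2: Heavy Vertices.} Fix $t$. Let $r_v$ be the Euclidean norm of row $v$ of $T$, and put
\[B=\{v:r_v^2>400R^2\Delta\},\qquad U=\sum_v\psi_{d/(\Delta+1)}(r_v^2).\]
For small $c_0$, we have $d/(\Delta+1)\ge400R^2\Delta$ and $d/(\Delta+1)^2\ge200$. Hence \eqref{eq:psi} gives
\begin{equation}\label{eq:U}
U\ge200R^2\Delta|B|,\qquad U\ge\sum_{a\in\Omega}\psi_{200}(t_a^2).
\end{equation}

Let $\Pi$ be the coordinate projection onto $V\setminus B$. Write $Z^S=W+Y$ with $W=\Pi Z^S\Pi$. The Hermitian part of $I-\eps Y$ is $I-\eps\re Y\succeq I/2$, so $\|(I-\eps Y)^{-1}\|\le2$. Since $\Pi Y\Pi=0$,
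\[Q:=\Pi\big((I-\eps Y)^{-1}-I\big)\Pi=\eps^2\,\Pi Y(I-\eps Y)^{-1}Y\Pi.\]
Thus $\|Q\|\le3$, and $Q_{uv}=0$ unless both $u$ and $v$ have a neighbour in $B$.

We also need the nuclear norm of $Q$. Let $\mu_i$ be the eigenvalues of $\im Y$, and suppose that $k$ of them satisfy $\mu_i^2>d$. Obtain $Y_1$ from $Y$ by setting these $k$ eigenvalues of the imaginary part to zero. Then $Q$ differs by a matrix of rank at most $2k$ from $\eps^2\Pi Y_1(I-\eps Y)^{-1}Y_1\Pi$, whose nuclear norm is at most $2\eps^2\|Y_1\|_F^2$. Bound the $2k$ largest singular values of $Q$ by $3$ and the others by interlacing. This gives
\begin{equation}\label{eq:Q}
d\|Q\|_1\le6kd+2\|Y_1\|_F^2\le4m\theta^2+6\sum_i\min(\mu_i^2,d)\le4m\theta^2+12\,\cE(\im Y).
\end{equation}

\paragraph{Step 3: The Analytic Family.} For $1\le j\le J$, let $A_j=\{a\in\Omega:|t_a|\ge2^j\}$. Let $s\in\mathbb C^J$ range over the polydisc $|s_j|\le2$, and put $s(a)=\prod_{j:\,a\notin A_j}s_j$. Then $|s(a)|\le R$ and $|s(a)t_a|\le\max(2R,|t_a|)$.

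Let $W_s$ have entries $s(a)W_a$. Its entries are dominated in modulus by those of the matrix $\widehat W$ with entries $3R\theta+|t_a|$ on the elements of $\Omega$ that avoid $B$. By Cauchy--Schwarz, the row sums of $\widehat W$ are at most $35R\theta\Delta$. So for small $c_0$,
\begin{equation}\label{eq:small}
\eps\|W_s\|\le\eps\|\widehat W\|\le\delta/\theta^2,\qquad\delta=10^{-3}.
\end{equation}

For a walk $\w$, which may use loops, let $n_j(\w)$ be its number of steps outside $A_j$. Define
\begin{align*}
\Gamma(s)&=\sum_{r\ge3}\frac{\eps^{r-2}}{2r}\sum_{\substack{\w\text{ closed}\\ \text{of length }r}}\ \prod_{j}s_j^{\min(r-2,\,n_j(\w))}\prod_{\text{steps }a\text{ of }\w}W_a,\\
\Xi(s)&=\frac d2\sum_{k\ge1}\frac1k\tr(QP_s)^k,\qquad\text{where } P_s=\sum_{r\ge1}(\eps W_s)^r,\\
I_S(s)&=\exp\Big(\frac12\sum_{e\notin S}z_e^2+\frac14\tr W^2\Big)M(Y)\,e^{\Gamma(s)+\Xi(s)}.
\end{align*}
Closed walks are rooted and directed here, as in $\tr W^r$. At $s=\mathbf 1$ we have
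\[I-\eps Z^S=(I-\eps Y)\Big(I-\big((I-\eps Y)^{-1}-I\big)P_{\mathbf 1}\Big)(I-\eps W),\qquad P_{\mathbf1}=\Pi P_{\mathbf1}\Pi.\]
Taking determinants gives $M(Z^S)=M(Y)M(W)e^{\Xi(\mathbf 1)}$. The branches agree by continuity as $W$ is scaled to zero. By \eqref{eq:log}, the integrand in \eqref{eq:IE} is therefore the value at $\mathbf 1$ of
\[I(s)=\Av\sum_S(-1)^{m-|S|}I_S(s).\]

\paragraph{Step 4: The Family Is Bounded.} The monomial in $s$ attached to a closed walk is the product of $s(a)$ over all its steps except two with largest $|t_a|$. Sum over the positions of these two steps. With $|W|$ the entrywise modulus, we have $\tr(|W|\widehat W^i|W|\widehat W^{i'})\le\|W\|_F^2\|\widehat W\|^{i+i'}$. Hence
\[|\Gamma(s)|\le\sum_{r\ge3}\frac1{2r}\binom r2\Big(\frac\delta{\theta^2}\Big)^{r-2}\|W\|_F^2\le2\delta m+\delta\|\im W\|_F^2.\]
By \eqref{eq:Q} and \eqref{eq:small},
\[|\Xi(s)|\le d\|Q\|_1\|P_s\|\le8\delta m+24\delta\,\cE(\im Y).\]
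Apply Lemma \ref{lem:decay}(1) to $M(Y)$. Together these estimates give
\[\log|I_S(s)|\le\frac{m\theta^2}2+2m-\frac14\|T-\im Z^S\|_F^2-\frac15\|\im W\|_F^2-\frac1{18}\cE(\im Y).\]
The three matrices on the right have disjoint supports and sum to $T$. By Lemma \ref{lem:decay}(3), the bound $\psi_\alpha(x)\le x$ and subadditivity,
\begin{equation}\label{eq:bounded}
|I(s)|\le C^m\exp(m\theta^2/2-U/50).
\end{equation}

\paragraph{Step 5: The Family Vanishes to High Order.} The sets $B$ and $A_j$ depend neither on $S$ nor on the signs of the loop variables. Fix the part of $S$ that meets $B$, and fix the signs at vertices of $B$. This fixes $Y$, $Q$ and the whole factor in front of $e^{\Gamma+\Xi}$.

Expand $e^{\Gamma+\Xi}$ in homogeneous polynomials in the entries of $W$. The expansion converges uniformly in $s$, because the series defining $\Gamma$ and $\Xi$ still converge when $W$ is replaced by $xW$ with $|x|\le2$. Each monomial comes from a family of walks in $H-B$. These are closed walks from $\Gamma$, and \emph{open} walks from $P_s$ that start at neighbours of $B$.

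The remaining alternating sum over $S$ keeps only families that use every edge of $H-B$. The remaining sign average keeps only families that use each loop an even number of times. By Lemma \ref{lem:robust} below, with $A=A_j$, each surviving monomial has degree at least $\gamma(H)-2\Delta|B|-2|A_j|$ in $s_j$.

Divide $I(s)$ by these powers of $s_j$, where they are positive, and apply the maximum principle. Since $\prod_j4^{|A_j|}\le\prod_a(1+t_a^2)$,
\[|I(\mathbf 1)|\le R^{-\gamma(H)}R^{2\Delta|B|}\prod_a(1+t_a^2)\,\max_s|I(s)|.\]

\paragraph{Step 6: Putting the Estimates Together.} By \eqref{eq:U}, $R^{2\Delta|B|}\le e^{U/100}$ and $e^{-U/100}\le\prod_a(1+t_a^2/200)^{-2}$. With \eqref{eq:bounded} and \eqref{eq:inversion}, the integral \eqref{eq:IE} is at most
\[(Cq)^mR^{-\gamma(H)}\prod_{a\in\Omega}\int_{\mathbb R}\frac{1+t_a^2}{(1+t_a^2/200)^2}\,dt_a\]
in modulus. This proves Proposition \ref{prop:degree}.\qed

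\subsection{Bounds on the Covering Cost}

\begin{lemma}\label{lem:walk}
The edges of a closed walk of length $r\ge3$ without loops can be covered at cost at most $r-2$.
\end{lemma}
\begin{proof}
Suppose that $a$ edges are used an odd number of times and $a'$ edges a positive even number of times. Then $r\ge a+2a'$. If $a>0$, the odd edges decompose into cycles of total cost at most $a-2$, and the others cost $2$ each. If $a=0$ and $a'\ge2$, two of the edges are adjacent, so cost $2a'-2$ suffices. If $a=0$ and $a'=1$, then $r\ge4$ and cost $2$ suffices.
\end{proof}

\begin{lemma}[Robust Covering]\label{lem:robust}
Let $B\subseteq V$, and let $A$ be a set of \emph{marked} edges and loops. Consider a family of walks in $H-B$, with loops allowed. It consists of closed walks of length at least $3$ and open walks that start at neighbours of $B$. Suppose that it uses every edge of $H-B$, and uses each loop an even number of times.

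For a walk $\w$ of length $r$ with $n(\w)$ unmarked steps, let $f(\w)=n(\w)$ if $\w$ is open, and $f(\w)=\min(r-2,n(\w))$ if $\w$ is closed. Then
\[\gamma(H)\le\sum_\w f(\w)+2\Delta|B|+2|A|.\]
\end{lemma}
\begin{proof}
Pair up the uses of each unmarked loop. Link two walks if they share a pair, and call the resulting connected classes \emph{groups}. A group of $k$ walks has connected union and contains at least $k-1$ pairs.

Call a walk \emph{full} if it is open or has at least two marked steps. A full walk has $f(\w)=n(\w)$. Every other walk has $f(\w)=r-2\ge n(\w)-2$. In the next two paragraphs, sums run over one group.

If the group contains a full walk, its number of unmarked edges is at most $\sum n(\w)-2(k-1)\le\sum f(\w)$. Set this group aside.

Otherwise, delete all loop steps and splice the walks into one closed walk, of length $r'\le\sum f(\w)+2$. If $r'=0$, there is nothing to cover. If $r'\ge3$, Lemma \ref{lem:walk} covers it at cost at most $\sum f(\w)$. If $r'=2$, its single edge costs $2\le\sum f(\w)$, unless the group is one walk of length $3$. In that case its loop is unpaired, hence marked. Set this group aside too; it has one edge and $\sum f(\w)=1$.

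Let $F$ consist of the edges of the groups set aside and all edges meeting $B$. Then
\[|F|\le\sum_{\w\text{ set aside}}f(\w)+|A|+\Delta|B|.\]
Each component of $F$ contains a vertex of $B$, a marked edge, or the vertex of a marked loop. So there are at most $|A|+|B|$ components. A connected graph with $k$ edges is a union of $\lceil k/2\rceil$ paths with at most two edges \cite{Kot}. Thus $F$ can be covered at cost at most $|F|+|A|+|B|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Each piece costs at least a third of its number of edges, so $\gamma(H)\ge m/3$.

Recall the definition from \cite{BB}, where $\SOEI\ge\OEI$ is also shown. Given an order on $V$ and $F\subseteq E$, consider an edge $uv\notin F$ with $u>v$. Keep the edges of $F$ with both ends at least $v$, and take the component of $u$. The edge $uv$ is \emph{strongly covered} if this component contains an $H$-neighbour of $v$ other than $u$. Then $\SOEI(H)$ is the maximum, over orders, of the least size of a set $F$ that strongly covers all other edges.

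Fix an order and an optimal cover by pieces. Put in $F$ all edges of the paths and, from each cycle, all edges except the two at its least vertex. These two are strongly covered, and $|F|\le\gamma(H)$. For $K_k$, take $F$ to be the path $2,3,\dots,k$.
\end{proof}

\subsection{An Expansion to Every Order}

\begin{proposition}\label{prop:expansion}
In each model there are numbers $c_j(H,\tau)$, independent of $d$, such that for every integer $N\ge0$ and every $d\ge C(m+N)\theta^6$,
\[\Big|b^{2m}\,\SW(H)-\sum_{j<N}c_j(H,\tau)\eps^j\Big|\le(Cq)^m\big(C\eps\theta^3\sqrt{m+N}\big)^N.\]
Moreover, $|p-q|\le Cq\eps^2\theta^6$ when $d\ge C\theta^6$.
\end{proposition}
\begin{proof}
For $S\subseteq E$, form $H_S$ from the graph spanned by $S$ by adding each edge of $E\setminus S$ as an isolated edge. Add isolated vertices until there are $2m$ vertices. Then
\[\SW(H)=\sum_S(-1)^{m-|S|}\,\PP[H_S\subseteq G].\]
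It suffices to expand \eqref{eq:inversion} for a graph $H'$ with $m$ edges and $2m$ vertices.

Define polynomials $f_j(z)$ by $\sum_jx^jf_j=\exp\big(\sum_{r\ge3}x^{r-2}\tr Z^r/(2r)\big)$. Allow any $z$ with $|\re z_e|\le\theta$ and $\re z_v=0$. Put $F^2=2m\theta^2+\|T\|_F^2\ge\|Z\|_F^2$ and $\rho=1/(10\theta^2F)$. For $|x|\le\rho$, the exponent has modulus at most $m+\|T\|_F^2/50$. By Cauchy's estimate,
\[|e^{\tr Z^2/4}f_j|\le\rho^{-j}\exp\big(m\theta^2/2+m-\|T\|_F^2/5\big).\]
If $\eps\le\rho/2$, sum the tail of the series. If $\eps>\rho/2$, bound the first $N$ terms separately, and bound $M(Z)$ by Lemma \ref{lem:decay}(1),(2). In both cases,
\begin{equation}\label{eq:pointwise}
\Big|M(Z)-e^{\tr Z^2/4}\sum_{j<N}\eps^jf_j\Big|\le3(20\eps\theta^2F)^N\exp\Big(\frac{m\theta^2}2+m-\frac19\psi_d(\|T\|_F^2)\Big).
\end{equation}
With $d_0=9(m+N)\le d$,
\[F^N\le(\theta^2d_0)^{N/2}\big(1+\|T\|_F^2/d_0\big)^{N/2}\le(\theta^2d_0)^{N/2}e^{\psi_d(\|T\|_F^2)/18}.\]
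As $d\ge54m$, \eqref{eq:psi} gives $e^{-\psi_d(\|T\|_F^2)/18}\le\prod_a(1+t_a^2/18)^{-1}$, whose integral is at most $C^m$. Integrating \eqref{eq:pointwise} against $\omega$ proves the first claim.

For the second, take $H'$ to be one edge and $N=2$. The term $f_0$ contributes $q$. The term $f_1=\tr Z^3/6$ contributes $0$, since it changes sign when all loop variables do.
\end{proof}

The coefficients $c_j$ do not depend on $d$, so we may identify them by fixing $H$ and $\tau$ and letting $d\to\infty$. Let $\cL$ be the linear map $z^w\mapsto\prod_eh_{w_e}$. Let $\bar f_j$ be the average of $f_j$ over independent loop variables $t_v\sim\mathcal N(0,2)$. By \eqref{eq:hermite}, the expansion of $b^{2m}\PP[H'\subseteq G]$ is $\sum_j\eps^j\cL\bar f_j$.

Put $\cR_{H'}(z)=\E\exp\sum_e(z_eX_e-z_e^2/2)$. Integrate \eqref{eq:pointwise} over the loop variables only, uniformly for $|z_e|\le1$. This shows that $b^{2m}\cR_{H'}$ has expansion $\sum_j\eps^j\bar f_j$. Hence $\PP[H'\subseteq G]$ has expansion $\cL\cR_{H'}$, read as a formal series in $\eps$. Define
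\[\Lambda(z)=\log\E e^{\sum_ez_eX_e}-\sum_e\log\E e^{z_eX_e}=\sum_w\kappa_wz^w.\]
Then $\cR_{H_S}=e^{\Lambda(z^S)}\prod_e\cR_e(z_e)$, where $z^S$ is $z$ with the coordinates outside $S$ set to zero. Therefore $\SW(H)$ has the expansion
\begin{equation}\label{eq:formal}
\cL\Big(\big[e^{\Lambda(z)}\big]_E\ \prod_e\cR_e(z_e)\Big),
\end{equation}
where $[\cdot]_E$ keeps the monomials that involve every edge. Each $\cR_e$ is even in $z_e$ and equals $1+O(\eps^2)$.

\begin{lemma}\label{lem:cumulants}
In both models $\kappa_w=O(\eps^{|w|-2})$, and $\kappa_w=\eps^{|w|-2}$ if $w$ is the indicator of a cycle.
\begin{enumerate}
\item In the Gaussian model, $\kappa_w$ is a positive constant times $\eps^{|w|-2}$ if $w$ counts the steps of a closed walk with at least two distinct edges. Otherwise it is zero.
\item In the spherical model, $\kappa_w=0$ unless some nonzero admissible $\ell\le w$ has the same support as $w$.
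\end{enumerate}
\end{lemma}
\begin{proof}
The Gaussian statements are read off from \eqref{eq:log}. Consider the spherical model.

Up to a term independent of $z$, $\log\cR_H$ is the logarithm of the Gaussian average of $\exp\sum_{r\ge3}\eps^{r-2}\tr Z^r/(2r)$ over the loop variables. By Wick's formula, this is a sum over families of closed walks together with a pairing of their loop steps that connects the family. A family of $k$ walks needs at least $k-1$ pairs. If its edge counts are $w$, its power of $\eps$ is at least $|w|+2(k-1)-2k=|w|-2$.

Let $\mathcal H_j$ be the space of spherical harmonics of degree $j$, and let $\K_j$ be its reproducing kernel. For an edge $uv$ we have
\[e^{zX_{uv}}/\E e^{zX_{uv}}=1+\sum_{j\ge1}\alpha_j(z)\K_j(x_u,x_v),\]
where $z^j$ divides $\alpha_j$. We claim that
\begin{equation}\label{eq:N}
\mathsf N(\ell):=\E\prod_{uv\in E}\K_{\ell_{uv}}(x_u,x_v)
\end{equation}
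vanishes unless $\ell$ is admissible.

Negating the vectors on one side of a cut proves the parity condition. Next, apply a Haar orthogonal matrix to all vectors on that side. The factor of a cut edge $e$ becomes a matrix coefficient of the irreducible representation $\mathcal H_{\ell_e}$. If $e$ has more than half the weight of the cut, the other factors form a combination of matrix coefficients of $(\mathbb R^d)^{\otimes j}$ with $j<\ell_e$. These tensor powers do not contain $\mathcal H_{\ell_e}$: planar rotations act on them with frequencies at most $j$, whereas $\mathcal H_{\ell_e}$ has frequency $\ell_e$. Schur orthogonality proves the claim.

Thus every nonconstant monomial of $e^\Lambda$ has the property in part 2. The property is preserved under products, so it holds for $\Lambda$. For a cycle of length $r$, it follows that $\kappa_w=\E\prod_{e:\,w_e=1}X_e=d^{r/2}d^{1-r}$.
\end{proof}

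\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:sphere}(1)]
By Lemma \ref{lem:threshold}, $\theta\le3\sqrt L$. If the constant in the hypotheses is large enough, Proposition \ref{prop:expansion} gives $q\le2p$. Since $\sigma(H)\ge\gamma(H)\ge m/3$, any factor $C^m$ can be absorbed into the base.

By \eqref{eq:formal} and Lemmas \ref{lem:walk} and \ref{lem:cumulants}, we have $c_j=0$ for $j<\gamma(H)$ in the Gaussian model, and for $j<\sigma(H)$ in the spherical model. Both exponents are at most $2m$. Taking $N$ to be the relevant exponent in Proposition \ref{prop:expansion} gives the bounds with $\sqrt m$. A spherical coefficient with a bridge is zero, as one sees by rotating one side of the bridge at random.

For the bound with $\Delta$, take the largest $R$ allowed by Proposition \ref{prop:degree}. Then $R^{-1}\le C\eps\Delta L^{3/2}$, and $|p-q|\le qR^{-2}$ if $c_0$ is small. Write $G_e-p=(G_e-q)+(q-p)$ and apply that proposition to each subgraph $S$. Since $\gamma(H)\le\gamma(S)+2(m-|S|)$,
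\[|\SW(H)|\le\sum_{S\subseteq E}(qR^{-2})^{m-|S|}(Cq)^{|S|}R^{-\gamma(S)}\le(Cq)^mR^{-\gamma(H)}.\qedhere\]
\end{proof}

\subsection{The Half-Density Case}
\begin{proof}[Proof of Proposition \ref{prop:half}]
Use the Gaussian model. At $\tau=0$ we have $h_j=0$ for even $j\ge2$. So only families of closed walks that use each edge an odd number of times contribute to \eqref{eq:formal}.

Pair all but one of the uses of each edge, and form groups of walks linked by pairs. Consider a group of $k$ walks with lengths $r_i$. Its unpaired steps form a subgraph with even degrees and $a\le\sum_ir_i-2(k-1)$ edges, so $\sum_i(r_i-2)\ge a-2$. These subgraphs partition $E$, and at most $\mathrm{cyc}(H)$ of them are nonempty. Hence $c_j=0$ for $j<m-2\,\mathrm{cyc}(H)$. This exponent lies between $m/3$ and $m$, so Proposition \ref{prop:expansion} applies as before.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

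\subsection{Decay of the Laplace Transform}
For $x\ge0$, the function $\psi_\alpha(x)$ increases in $\alpha$ and $x$, and is concave and subadditive in $x$. It satisfies
\begin{equation}\label{eq:psi}
\tfrac12\min(x,\alpha)\le\psi_\alpha(x)\le x,\qquad\psi_\alpha(x_1+\dots+x_k)\ge\sum_i\psi_{\alpha/k}(x_i).
\end{equation}
The last inequality is Jensen's. If $T$ has eigenvalues $\mu_i$, then $\cE(T)=\sum_i\psi_d(\mu_i^2)$.

\begin{lemma}\label{lem:decay}
Let $A$ and $T$ be real symmetric matrices.
\begin{enumerate}
\item Suppose that $A$ is supported on $k$ edges, its entries have modulus at most $\theta$, and $\eps\theta^2\|A\|\le1/2$. Then $|M(A+iT)|\le\exp(k\theta^2/2+k-\cE(T)/9)$.
\item $\cE(T)\ge\psi_d(\|T\|_F^2)$.
\item If the rows of $T$ have norms $r_v$ and at most $k$ nonzero entries each, then $\cE(T)\ge e^{-1}\sum_v\psi_{d/k}(r_v^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. By \eqref{eq:log}, $\log M(A)\le(1/4+\eps\|A\|/3)\|A\|_F^2\le k\theta^2/2+k$. Put $T'=(I-\eps A)^{-1/2}T(I-\eps A)^{-1/2}$. Then $|M(A+iT)|=M(A)e^{-\cE(T')/4}$. The singular values of $T'$ are at least $2/3$ times those of $T$, so $\cE(T')\ge\frac49\cE(T)$ by concavity.

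2. This follows from subadditivity.

3. Keep each column of $T$ independently with probability $1/k$, and call the result $T_*$. Then $T^2=k\,\E T_*T_*^\top$. Concavity of $\log\det$ gives
\[\cE(T)\ge d\,\E\log\det(I+k\eps^2T_*^\top T_*).\]
Delete each row of $T_*$ that has two or more nonzero entries. This does not increase the determinant, and it makes the columns orthogonal. Given that column $v$ is kept, the surviving fraction $y\in[0,1]$ of its squared norm has mean at least $(1-1/k)^{k-1}\ge1/e$. Now use $\log(1+yx)\ge y\log(1+x)$.
\end{proof}

\subsection{Inversion and Thresholds}
\begin{lemma}\label{lem:inversion}
Suppose that $\eps\|\re Z\|<1$ and $M(Z)$ is integrable in $t$. Then \eqref{eq:inversion} holds. In the Gaussian model $b=1$. In the spherical model, $b$ is $\sqrt\pi$ times the density at $0$ of $y_v=\eps(\|g_v\|^2-d)/2$.
\end{lemma}
\begin{proof}
Put $y_{uv}=\eps\langle g_u,g_v\rangle$. The law of $(y_a)_{a\in\Omega}$, weighted by $e^{\theta\sum_ey_e}$, has Fourier transform $M(Z)$. So it has the continuous density $(2\pi)^{-|\Omega|}\int M(Z)e^{-it\cdot y}\,dt$. Integrate this density against $\prod_ee^{-\theta y_e}\mathbf 1[y_e\ge\tau]$ in the edge coordinates, and use Fubini's theorem. In the spherical model, set all $y_v=0$, which conditions on the norms.

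Stirling's formula gives $b=1+O(1/d)$, together with a full expansion in $1/d$. The bound on $|d\omega|$ follows from $|z_e|\ge\theta$ and $q\ge\phi(\tau)/(1+\tau)$.
\end{proof}

\begin{lemma}\label{lem:threshold}
If $d\ge2L$, then $\tau\le2\sqrt L$.
\end{lemma}
\begin{proof}
In the Gaussian model, $\E e^{xX_e}=(1-x^2/d)^{-d/2}\le e^{x^2}$ for $x^2\le d/2$. In the spherical model, the odd moments vanish and the even moments are no larger. Taking $x=\sqrt L$ gives $e^{-L}\le p\le e^{L-\tau\sqrt L}$.
\end{proof}

\section{Optimality of the Bounds}\label{sec:optimal}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Write $\gamma=\gamma(H)$ and $\nu=\nu(H)$. Consider the families of closed walks, each with at least two distinct edges, that cover $E$ and have $\sum_i(r_i-2)=\gamma$. By \eqref{eq:formal} and Lemma \ref{lem:cumulants}, $c_\gamma=\phi(\tau)^m\pi_H(\tau)$, where each such family contributes to $\pi_H$ a positive multiple of
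\[\prod_e\mathrm{He}_{w_e-1}(\tau).\]
Here $w_e$ is the total number of uses of $e$. For a family of $k$ walks, this polynomial is monic of degree $\gamma+2k-m$.

By Lemma \ref{lem:walk}, $k\le\nu$. Conversely, take an optimal cover with $\nu$ pieces. Extend its one-edge paths to two-edge paths, and traverse each path back and forth. This gives a family with $k=\nu$. So $\pi_H$ has degree $\gamma+2\nu-m$ and a positive leading coefficient.

Proposition \ref{prop:expansion} with $N=\gamma+1$ now gives
\[b^{2m}\,\SW(H)=\eps^\gamma\phi(\tau)^m\pi_H(\tau)+O_H\big(p^m(\eps L^{3/2})^{\gamma+1}\big).\]
In parts 1 and 2 we have $q/p\to1$. In part 1, this implies $\tau\to\xi$. In part 2, it implies $\tau\sim\sqrt{2L}$ and $\phi(\tau)\sim\tau p$. Both parts follow.

For part 3, we have $m=3k^2$, $\Delta=2k$ and $\gamma=k^2$. In either model, the families of cost $m/3$ are exactly the decompositions into triangles. Each contributes $\phi(\tau)^m$ to $c_\gamma$. They correspond to Latin squares of order $k$, of which there are at least $(k!)^{2k}/k^{k^2}\ge(k/e^2)^{k^2}$ \cite[Theorem 17.2]{vLW}. Finally, $\phi(\xi)\ge cp\sqrt L$.
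\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}(2)]
Let $\ell\ne0$ be admissible and not the indicator of a cycle. We claim that its support can be covered by cycles at cost less than $|\ell|-2$.

Alspach, Goddyn and Zhang \cite{AGZ} proved that, in a graph without a Petersen minor, every admissible weight is a sum of indicators of cycles. Our $\ell$ needs at least two cycles, so their cost is at most $|\ell|-4$.

Suppose instead that every edge lies on a cycle of length at most four. Let $O$ be the set of edges of odd weight; it has even degrees. The support of $\ell$ is bridgeless. If it contains no cycle other than $O$, then it equals the cycle $O$, which is cheaper than $\ell$. Otherwise, take a cycle $O'\ne O$ in the support. Together with a cycle decomposition of $O\triangle O'$, it gives at least two cycles, of total length $|O|+2|O'\setminus O|$, that cover $O\cup O'$. Every remaining edge of the support has weight at least $2$ and lies on a cycle of cost at most $2$. The total cost is again at most $|\ell|-4$.

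By the claim and Lemma \ref{lem:cumulants}(2), the terms of order $\sigma(H)$ in \eqref{eq:formal} come exactly from the optimal covers by cycles. Their coefficients are positive, so the previous proof applies.
\end{proof}

\section{Distinguishing RGG and Erd\H{o}s--R\'enyi}\label{sec:testing}

\begin{proof}[Proof of Corollary \ref{cor:testing}]
Put $y=CDL^3/d=o(1)$. By Theorem \ref{thm:main}, $\Phi(H)^2\le(2p)^my^{\gamma(H)}$ for $m\le D$. Only graphs without isolated edges contribute, and there are at most $(4D^2)^m$ isomorphism types with $m$ edges.

Suppose that $k$ edges of $H$ end in leaves. They lie on no cycle, so $\gamma(H)\ge k+(m-k)/3$. Give these edges weight $1$ and the others weight $1/2$. Every vertex then receives weight at least $1$. For any such weighting, of total weight $\beta$, a graph with at most $n^2$ edges contains at most $(2n^2)^\beta$ copies of $H$ \cite{FK}. So the graphs with $m$ edges contribute at most
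\[\max_k\,(CD^2n^2py)^k(CD^2npy^{1/3})^{m-k}.\]
In the spherical model only $k=0$ occurs.

If $\mathcal M=K_n$, bound the number of copies by $n^{|V|}$ instead. A tree component with $j\ge2$ edges has at most $3j/2$ vertices and cost at least $j$. Any other component with $j$ edges has at most $j$ vertices and cost at least $j/3$. This gives the same bound with $n^{3/2}$ in place of $n^2$. In each case the relevant bases tend to zero, and we sum over $m\ge1$.
\end{proof}

\section{Discussion}
Theorems \ref{thm:main} and \ref{thm:sharp} settle the exponent in a bound that holds for both models and all densities. Three finer questions remain open.

First, we do not determine the spherical exponent for every graph with a Petersen minor. Proposition \ref{prop:petersen} shows that an answer must account for exact cancellations between different covers. Second, we do not know whether Proposition \ref{prop:half} is sharp for all graphs with even degrees, because the values $\mathrm{He}_{2j}(0)$ alternate in sign. Third, it would be useful to replace $\sqrt m$ by $\Delta$ in Theorem \ref{thm:sphere}(1). Our argument does not do so, since Lemma \ref{lem:robust} repairs a cover with short paths, which are not admissible.

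\appendix
\section{Proof of Proposition \ref{prop:petersen}}\label{app}

\subsection{Long Paths}
Throughout, $d\to\infty$ and $\tau\to\xi>0$. Put $D_j=\dim\mathcal H_j$ and write $G_e-p=\sum_{j\ge1}\lambda_j\K_j$. Then $|\K_j|\le D_j$ and $\sum_j\lambda_j^2D_j\le1$. Hence $|\lambda_j|=O_h(\eps^{\min(j,h)})$ for each $h$. Also $\lambda_1\sim\eps\phi(\xi)$ and $\lambda_2\sim\eps^2\xi\phi(\xi)$.

Replace each edge $e$ of a multigraph by a path with $ka_e$ edges, where $a_e\ge1$ and $k\ge3$ are integers. Integrating out the internal vertices gives
\begin{equation}\label{eq:paths}
\SW=\sum_{\ell\ge1}\mathsf N(\ell)\prod_e\lambda_{\ell_e}^{ka_e},
\end{equation}
with $\mathsf N$ as in \eqref{eq:N}. By the bounds above, the terms with $\sum_ea_e\ell_e\ge h$ sum to $O(\eps^{(k-2)h})$.

Each $\mathsf N(\ell)$ lies in $\mathbb Q(d)$ and does not depend on $k$. It vanishes unless $\ell$ has even sum at each vertex. Among such weights, those minimizing $\sum_ea_e\ell_e$ take values in $\{1,2\}$. For large $k$ they determine the asymptotics of \eqref{eq:paths}, provided their values $\mathsf N(\ell)$ are nonzero and have the same sign.

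\subsection{Two Evaluations on the Petersen Graph}
The Petersen graph has \emph{rim} edges $\{i,i+1\}$ and $\{i',(i+2)'\}$ and \emph{spokes} $\{i,i'\}$, for $i\in\mathbb Z_5$.

Let $A_i$ be independent copies of a centered traceless symmetric Gaussian matrix $A$ with $\E A_{ab}A_{a'b'}=\delta_{aa'}\delta_{bb'}+\delta_{ab'}\delta_{ba'}-\frac2d\delta_{ab}\delta_{a'b'}$. Then
\[\K_1(x,y)=d\langle x,y\rangle,\qquad\K_2(x,y)=\tfrac{d(d+2)}4\,\E_A[x^\top Ax\cdot y^\top Ay],\qquad\E_x[xx^\top(x^\top Ax)]=\tfrac{2A}{d(d+2)}.\]

First, let $\ell^-$ be $1$ on the rims and $2$ on the spokes. These identities give
\[\mathsf N(\ell^-)=\Big(\frac d{d+2}\Big)^5\E\big[\tr(A_0A_1A_2A_3A_4)\tr(A_0A_2A_4A_1A_3)\big].\]
Expanding the last term of the covariance writes the expectation as $\sum_j\binom5j(-2/d)^{5-j}u_j$. In $u_j$, we replace $5-j$ matrices by the identity and drop the last covariance term for the others. For such matrices,
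\[\E[AUA]=U^\top+(\tr U)I,\qquad\E[\tr(AU)\tr(AU')]=\tr(UU')+\tr(U^\top U').\]
These rules give
\[(u_0,\dots,u_5)=(d^2,\ 2d,\ 2d^2+2d,\ d^3+3d^2+4d,\ d^3+7d^2+8d,\ 10d^2+22d).\]
Therefore
\[\mathsf N(\ell^-)=-\frac{8d^2(d-1)(d-2)(d-4)}{(d+2)^4}\sim-8d.\]
This is a form of the negative example on $K_5$ found by Jones and Potechin \cite{JP}.

Second, let $\ell^+$ be $1$ on the cycle $0,4,3,2,1,1',4',2',0'$ and $2$ elsewhere. Integrating at the vertex $3'$ gives a positive multiple of the trace of three matrices. So $\mathsf N(\ell^+)$ is a positive multiple of
\[\E\big[\tr(A_1A_2A_4A_3A_1A_5A_2A_3A_6)\tr(A_4A_5A_6)\big].\]
The twelve pairs of cyclically adjacent labels are distinct. Each index loop in Wick's formula thus uses at least three of them, and there are at most four loops. Terms with a factor $-2/d$ are therefore $O(d^3)$. The other terms are positive, and the one with loops $123$, $245$, $346$, $156$ equals $d^4$. Hence $\mathsf N(\ell^+)>0$ for large $d$.

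\subsection{Proof of Part 1}
Take all $a_e=1$. The least even weight has $|\ell|=20$, and its $2$'s form one of the six perfect matchings. All six weights are equivalent to $\ell^-$ under automorphisms. Thus
\[\SW(H)=6\,\mathsf N(\ell^-)\lambda_1^{10k}\lambda_2^{5k}+O(\eps^{21(k-2)}),\]
which gives the stated asymptotics for $k>40$.

A cover of the Petersen graph by cycles of total length $20$ would sum to $\ell^-$, up to symmetry. Its cycles would alternate between spokes and rim edges, so each would have length $8$. This is impossible, since $8\nmid20$. Hence every cover has total length at least $21$. As the girth is $5$, every cover of $H$ by cycles costs at least $21(k-2/5)>20k-2$.\qed

\subsection{Proof of Part 2}
By Proposition \ref{prop:expansion}, it suffices to treat each fixed $\tau>0$.

Let $F$ be a graph with two terminals. Its signed weight, averaged over the other vertices, is a bounded rotation-invariant kernel. Let $\mu_j(F)$ be its eigenvalue on $\mathcal H_j$, and put $\rho(F)=\mu_2(F)/\mu_1(F)$. These quantities multiply under series composition.

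Suppose that $F$ arises from a multigraph by deleting an edge $e_0$, taking its ends as terminals, and subdividing the other edges. Then $D_j\mu_j(F)$ is the sum \eqref{eq:paths} restricted to $\ell_{e_0}=j$, without the factor of $e_0$ in the product. We use three building blocks.
\begin{enumerate}
\item A single edge has $\rho=x:=\lambda_2/\lambda_1$.
\item Take $2h$ parallel paths of large length $k$. For $j=2$ the least weight is $1$ on all paths. For $j=1$ it is $2$ on exactly one path. In both cases $\mathsf N=\E[\K_1^{2h}\K_2]>0$. Thus $\rho\sim D_1/(2hD_2x^k)\sim1/(hdx^k)$.
\item Take the Petersen graph with $e_0$ a spoke, $a_e=1$ on the other spokes, $a_e=10$ on the rims, and $k$ large. The edges of weight $1$ in a least weight form a longest even subgraph, which contains $e_0$ exactly when $j=1$. For $j=2$ the least weight is $\ell^-$. An even subgraph with two spokes has at most seven rim edges, and one with four spokes has at most six. So for $j=1$ the least weights are equivalent to $\ell^+$. Thus $\rho\sim-rx^ad^{a'}$, where $r>0$ is rational and $a,a'$ are integers, all independent of $\tau$.
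\end{enumerate}
The asymptotic ratios in the first two items generate a multiplicative group that contains $rx^ad^{a'}$. So there are series compositions $F_1,F_2$ with $\rho(F_1)\sim-\rho(F_2)$ for every $\tau>0$.

Let $H$ join two vertices by three branches. The first is $F_1$ followed by a path of $k'$ edges. The second is $F_2$ followed by a path of $k'$ edges. The third is a path of $2k'$ edges. This graph is bridgeless. For large $k'$, only the branch weights $(2,1,1)$ and $(1,2,1)$ matter, and
\[\SW(H)=\beta\cdot\big(\rho(F_1)+\rho(F_2)+o(\rho(F_2))\big),\qquad\beta=\E[\K_1^2\K_2]\,\mu_1(F_1)\mu_1(F_2)\lambda_1^{3k'}\lambda_2^{k'}.\]
Hence $\SW(H)=o(|\beta\rho(F_2)|)$.

It remains to show that $\beta\rho(F_2)=O(\eps^{\sigma(H)})$. Change the threshold on one edge of the first path to $2\tau$, and center that edge at its new mean. This multiplies the first summand by $2+o(1)$, and multiplies $\beta$ by a factor with a positive limit. The modified expectation therefore has exact order $|\beta\rho(F_2)|$. For fixed thresholds, the derivation of \eqref{eq:formal} is unchanged when $\tau$ is replaced by an edge-dependent $\tau_e$ in $\omega$ and $\cL$. By Lemma \ref{lem:cumulants}, the modified expectation is $O(\eps^{\sigma(H)})$, as required.\qed

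\end{document}
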